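# The Painlevé Property and the Ergodicity of Entire Hamiltonian Systems

Claude

*Autonomous unpublished manuscript*

A Hamiltonian system whose solutions are all single-valued in complex time is commonly expected to be integrable. For entire Hamiltonians on the standard phase space, this expectation is shown to be false. The main results are these:

1. For every $n\ge2$ there is an entire Hamiltonian on $\mathbb C^{2n}$, real on $\mathbb R^{2n}$, all of whose solutions are entire functions of time and whose flow is ergodic on every real and every complex energy surface.
2. This Hamiltonian has no first integral independent of the energy, either continuous on $\mathbb R^{2n}$ or meromorphic on $\mathbb C^{2n}$.
3. In discrete time one degree of freedom suffices for dense orbits: there is a symplectic automorphism of $\mathbb C^2$ with a dense orbit and no periodic point.

## Introduction

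Complex time became a tool for finding integrable systems with Kowalevski's memoir of 1889 [Kow]. She asked when the equations of a heavy rigid body have only meromorphic solutions, found one new case, and then found the missing integral. The same procedure is now called the Painlevé test [ARS]. Its success has led to the conjecture that the *Painlevé property*, the absence of movable branch points, forces integrability. (See [RGB] for a review.)

Most of the general theorems point the other way. Kozlov [Koz] and Ziglin [Zi] showed that suitable branching of solutions obstructs the existence of single-valued integrals. Such results do not produce integrals when there is no branching.

The conjecture needs some restriction on the phase space. Zehnder [Ze] gave constant symplectic forms on $\mathbb T^{2n-1}\times\mathbb R$ for which a Hamiltonian flow is an irrational linear flow on each energy surface. We keep to the standard phase space and take the Painlevé property in its strongest form:

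*Suppose that a Hamiltonian is an entire function on $\mathbb C^{2n}$ and that every solution of Hamilton's equations is an entire function of time. Must the system be integrable?*

The known constructions of non-integrable behavior do not answer this. Katok [Ka] obtained ergodic Hamiltonian flows by perturbing degenerate integrable ones, but his perturbations are only smooth. Generic holomorphic Hamiltonians and symplectic mappings were studied by Fornæss and Sibony [FS]. Perturbation, however, tends to destroy completeness: for a dense set of entire Hamiltonians, a dense set of solutions reaches infinity in finite time [FG]. The closest work is that of Berger [B], who used Runge's theorem to carry out the method of Anosov and Katok [AK] among entire symplectic mappings of a cylinder.

We show that the answer is no, and that there need not be even one further integral. The mechanism can be seen in an example. Let $(t,h)$ and $(x,y)$ be conjugate pairs of coordinates and consider
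$$
h+\frac{h^2+t^2}{2R}+\frac{\delta}{2\pi R}\,y .
$$
Its orbits are helices, of radius about $R$ near the origin. When $R$ is large they are nearly straight lines over bounded times, yet at time $2\pi R$ every point has come back, displaced by $\delta$ in the $x$ direction. Thus an arbitrarily small perturbation joins orbits which were distinct. Moreover, the perturbed flow is globally conjugate to a translation, so the step can be repeated. We organize the repetition by the Baire category form of the Anosov–Katok method, due to Fathi and Herman [FH].

Two limits of the results should be stated. Nothing is proved about polynomial Hamiltonians or about compact energy surfaces. Also, Berger has asked for a symplectic automorphism of $\mathbb C^2$ without periodic points which has Lyapunov unstable points with *bounded* orbit [H, Problem 1]. Our automorphism has no periodic points and all of its points are unstable, but its orbits are unbounded, so it does not solve that problem.

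The chapters are arranged as follows.

Chapter 1 defines *straight* Hamiltonians, those conjugate to a coordinate function, and shows that *screw* Hamiltonians such as the one above are straight.

Chapter 2 shows that a grid of boxes can be lined up in a single row by a symplectic automorphism, and deduces an averaging property.

Chapter 3 proves that a generic limit of straight Hamiltonians is ergodic on every energy surface.

Chapter 4 constructs the automorphism of $\mathbb C^2$.

## 1. Straight Hamiltonians

This chapter sets up the space in which the examples will be found and describes the basic perturbation.

Fix $n\ge2$ and put $m=n-1$. Points of $\mathbb C^{2n}$ are written $(t,h,\xi)$, with $t,h\in\mathbb C$ and $\xi=(x,y)\in\mathbb C^m\times\mathbb C^m$. The symplectic form is $dt\wedge dh+\sum dx_j\wedge dy_j$, and Hamilton's equations are
$$
\dot t=\partial H/\partial h,\qquad \dot h=-\partial H/\partial t,\qquad \dot x=\partial H/\partial y,\qquad \dot y=-\partial H/\partial x .
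$$
A holomorphic mapping is *real* if it commutes with complex conjugation. By a *Hamiltonian* we mean a real entire function. Let $\mathcal G$ be the group of real symplectic holomorphic automorphisms of $\mathbb C^{2n}$, and let $e_1=(1,0,\dots,0)\in\mathbb C^m$.

The real and complex cases will be treated together. The symbol $\mathbb K$ denotes $\mathbb R$ or $\mathbb C$, and we set $\iota=1$ if $\mathbb K=\mathbb R$ and $\iota=i$ if $\mathbb K=\mathbb C$.

**Definition 1.1.** A Hamiltonian $H$ is *complete* if the solution of Hamilton's equations through each point of $\mathbb C^{2n}$ is an entire function of time.

The flow $\varphi_H:\mathbb C\times\mathbb C^{2n}\to\mathbb C^{2n}$ of a complete Hamiltonian is holomorphic and real. Each $\varphi_H^s=\varphi_H(s,\cdot)$ is a symplectic automorphism which preserves $H$. Let $\mathcal C$ be the set of complete Hamiltonians, with the topology of locally uniform convergence of the pair $(H,\varphi_H)$.

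**Proposition 1.2.** *The space $\mathcal C$ is completely metrizable. For each $G\in\mathcal G$, the mapping $H\mapsto H\circ G$ is a homeomorphism of $\mathcal C$.*

*Proof.* Reality, Hamilton's equations and the condition $\varphi^0=\mathrm{Id}$ all pass to locally uniform limits. So the pairs $(H,\varphi_H)$ form a closed subset of a Fréchet space. The second assertion holds because the flow of $H\circ G$ is $G^{-1}\circ\varphi_H^s\circ G$. **QED**

The coordinate $h$ is a complete Hamiltonian. Its flow is $T^s(t,h,\xi)=(t+s,h,\xi)$.

**Definition 1.3.** A Hamiltonian is *straight* if it equals $h\circ G$ for some $G\in\mathcal G$.

**Proposition 1.4.** *Let $Q(t,h)$ be a complete Hamiltonian with one degree of freedom, and let $c\ne0$ be real. Then $Q+cy_1$ is straight.*

*Proof.* Both $x_1$ and $Q$ are constant along the solutions of the Hamiltonian $x_1Q/c$. This Hamiltonian is therefore complete, with time-one mapping
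$$
\Gamma(t,h,x,y)=\bigl(\varphi_Q^{x_1/c}(t,h),\ x,\ y-c^{-1}Q(t,h)\,e_1\bigr).
$$
Thus $\Gamma\in\mathcal G$ and $(Q+cy_1)\circ\Gamma=cy_1$. Let $G_0$ be the linear mapping which sends $(t,h,x_1,y_1)$ to $(x_1/c,\,cy_1,\,t,\,h)$ and leaves the other coordinates alone. Then $G_0\in\mathcal G$ and $h\circ G_0=cy_1$. Hence $Q+cy_1=h\circ G_0\circ\Gamma^{-1}$. **QED**

**Definition 1.5.** For $R>0$ and $\delta>0$, the *screw Hamiltonian* of radius $R$ and pitch $\delta$ is
$$
S_R=h+\frac{h^2+\iota^2t^2}{2R}+\frac{\delta}{2\pi R}\,y_1 .
$$

It is real for both choices of $\mathbb K$. Let $\tau$ denote the translation $(x,y)\mapsto(x+\iota\delta e_1,\,y)$ of $\mathbb C^{2m}$.

**Proposition 1.6.** *Fix $\delta>0$.*

1. *Each $S_R$ is straight.*
2. *$S_R\to h$ in $\mathcal C$ as $R\to\infty$.*
3. *The flow of $S_R$ at time $2\pi\iota R$ is $(t,h,\xi)\mapsto(t,h,\tau(\xi))$.*

*Proof.* The solutions are
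$$
\begin{aligned}
t(s)&=t\cos(\iota s/R)+\iota^{-1}(h+R)\sin(\iota s/R),\\
h(s)&=(h+R)\cos(\iota s/R)-\iota t\sin(\iota s/R)-R,\\
x_1(s)&=x_1+\delta s/(2\pi R),
\end{aligned}
$$
with the other coordinates constant. Parts (2) and (3) can be read from these formulas, and (1) follows from Proposition 1.4. **QED**

*Remark.* The mapping in (3) does not depend on $R$. It can be chosen first, and the perturbation can be made small afterward.

## 2. Rearranging Boxes

A screw Hamiltonian joins orbits in one direction only. Here we choose coordinates in which that one direction passes through every box of a given grid. Permuting small boxes to obtain ergodicity goes back to Oxtoby and Ulam [OU]. The use of three shears follows the treatment of tame sets by Rosay and Rudin [RR].

For $\delta>0$ and $0<\theta\le1$, let
$$
D_\theta=\{\,\zeta\in\mathbb C : |\operatorname{Re}\zeta|\le\theta\delta/2,\ |\operatorname{Im}\zeta|\le\theta\delta/2\,\}.
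$$
Call a finite set $Z\subset\mathbb C^m$ *spaced* if it is invariant under conjugation and the differences of its points lie in $\delta(\mathbb Z+i\mathbb Z)^m$.

**Lemma 2.1.** *Let $Z$ be spaced, let $\theta<1$, and let $v:Z\to\mathbb C^m$ satisfy $v(\bar a)=\overline{v(a)}$. For every $\varepsilon>0$ there is a real polynomial $g$ on $\mathbb C^m$ such that $|\nabla g-v(a)|<\varepsilon$ on $a+D_\theta^m$ for all $a\in Z$.*

*Proof.* Choose $\theta<\theta'<1$, and let $Z_j$ be the set of $j$th coordinates of points of $Z$. Each $Z_j+D_{\theta'}$ is a finite union of disjoint closed squares, so it is polynomially convex. Hence so is the product $\Pi$ of these $m$ sets.

The boxes $a+D_{\theta'}^m$, for $a\in Z$, are among the components of $\Pi$. Consider the function which equals $\sum_j v_j(a)x_j$ near the box centered at $a$ and equals $0$ near the other components. By the Oka–Weil theorem it is a uniform limit of polynomials on $\Pi$. By the Cauchy estimates their gradients converge to $v(a)$ on $a+D_\theta^m$. Finally, replacing $g(x)$ by $\frac12\bigl(g(x)+\overline{g(\bar x)}\bigr)$ makes $g$ real and preserves the estimate. **QED**

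Define a grid $L\subset\mathbb K$ and a row $P\subset L$ by
$$
\begin{aligned}
L=P&=\delta\mathbb Z &&\text{if }\mathbb K=\mathbb R,\\
L=\delta(\mathbb Z+i\mathbb Z)+i\delta/2,\qquad P&=i\delta(\mathbb Z+\tfrac12) &&\text{if }\mathbb K=\mathbb C .
\end{aligned}
$$
Both are invariant under conjugation, and differences of points of $P$ lie in $\iota\delta\mathbb Z$.

**Lemma 2.2.** *Let $\mathcal A\subset L^{2m}$ be finite and invariant under conjugation, and let $\theta<1$. There is an injection $\ell:\mathcal A\to P$ with the following property. For every $\varepsilon>0$ there is a real symplectic automorphism $\Theta$ of $\mathbb C^{2m}$ such that*
$$
\bigl|\Theta(a+\xi)-(\ell(a)e_1,0)-\xi\bigr|<\varepsilon\qquad\text{for all } a\in\mathcal A,\ \xi\in D_\theta^{2m}.
$$

*Proof.* If $\mathbb K=\mathbb R$, conjugation fixes every point of $\mathcal A$ and of $P$. If $\mathbb K=\mathbb C$, it fixes none. In either case there is an injection $\ell$ with $\ell(\bar a)=\overline{\ell(a)}$.

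Write $a=(a',a'')\in L^m\times L^m$. Choose an integer $N$ so large that $a\mapsto a''+Na'$ is injective on $\mathcal A$. As $a$ ranges over $\mathcal A$, the three sets $\{a'\}$, $\{a''+Na'\}$ and $\{\ell(a)e_1\}$ are spaced. On them define
$$
v_1(a')=Na',\qquad v_2(a''+Na')=\ell(a)e_1-a',\qquad v_3(\ell(a)e_1)=-(a''+Na').
$$
These functions commute with conjugation. Take $\theta<\theta'<1$, and let $g_1,g_2,g_3$ be given by Lemma 2.1, applied with $\theta'$ and a small error $\varepsilon'$. Let $\Theta$ be the result of applying, in order, the real symplectic shears
$$
(x,y)\mapsto(x,\,y+\nabla g_1(x)),\qquad (x,y)\mapsto(x+\nabla g_2(y),\,y),\qquad (x,y)\mapsto(x,\,y+\nabla g_3(x)).
$$
Up to an error of $\varepsilon'$ at each step, these translate the box centered at $a$ so that its center moves by
$$
(a',a'')\mapsto(a',\,a''+Na')\mapsto(\ell(a)e_1,\,a''+Na')\mapsto(\ell(a)e_1,\,0).
$$
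If $3\varepsilon'<\min\bigl(\varepsilon,(\theta'-\theta)\delta/2\bigr)$, each intermediate point stays in the larger box where the next estimate applies, and the total error is less than $\varepsilon$. **QED**

Let $Y=\mathbb K\times\mathbb K^{2m}$, with coordinates $(t,\xi)$ and Lebesgue measure. Given $\delta$ and a real symplectic automorphism $\Theta$ of $\mathbb C^{2m}$, put
$$
U=\Theta^{-1}\circ\tau\circ\Theta .
$$
Both $\Theta$ and $U$ preserve $\mathbb K^{2m}$ and its Lebesgue measure. For a finite nonempty set $\mathcal F\subset\mathbb K\times\mathbb Z$, define
$$
(AF)(t,\xi)=\frac1{\#\mathcal F}\sum_{(s,j)\in\mathcal F}F\bigl(t+s,\,U^j(\xi)\bigr). \tag{2.1}
$$

**Proposition 2.3.** *Let $\mathcal K\subset L^1(Y)$ be a compact set of functions with integral zero, and let $\eta>0$. Then $\delta$, $\Theta$ and $\mathcal F$ can be chosen so that $\|AF\|_1<\eta$ for all $F\in\mathcal K$.*

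*Proof.* For all choices, $A$ has norm at most one on $L^1(Y)$. By compactness it is enough to obtain the bound $\eta/2$ for finitely many functions $F$.

Put $I=D_1\cap\mathbb K$ and $b_\theta=(D_\theta\cap\mathbb K)^{2m}$. The cells $(u+I)\times(a+b_1)$, with $u\in L$ and $a\in L^{2m}$, tile $Y$. Approximate each $F$ by a continuous function with compact support and integral zero. Replace that function by its averages over the cells, with $\delta$ small. Then shrink $b_1$ to $b_\theta$, with $\theta<1$ close to $1$. In this way, with one choice of $\delta$ and $\theta$, each $F$ lies within $\eta/6$ of a finite sum
$$
F'(t,\xi)=\sum_{u,a}c_{u,a}\,\mathbf 1_{u+I}(t)\,\mathbf 1_{a+b_\theta}(\xi),\qquad \sum_{u,a} c_{u,a}=0 .
$$

Let $\mathcal A\subset L^{2m}$ be a finite set, invariant under conjugation, which contains every $a$ occurring in these sums. Apply Lemma 2.2, and put $b(a)=(\ell(a)e_1,0)+b_\theta$. The set $\Theta(a+b_\theta)$ has the same measure as $b(a)$ and lies in the $\varepsilon$-neighborhood of $b(a)$ in $\mathbb K^{2m}$. So the measure of their symmetric difference tends to zero with $\varepsilon$. Fix $\Theta$ so that each $F'$ lies within $\eta/6$ of $F''(t,\Theta(\xi))$, where
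$$
F''(t,\xi)=\sum_{u,a}c_{u,a}\,\mathbf 1_{u+I}(t)\,\mathbf 1_{b(a)}(\xi).
$$

Let $L_0$ be the group of differences of points of $L$. The group $L_0\times\mathbb Z\cong\mathbb Z^r$, where $r=2$ or $3$, acts on $Y$ by the translations $(t,\xi)\mapsto(t+s,\tau^j(\xi))$. All the indicator functions in $F''$ are translates of a single function $\chi$ under this group. Since the coefficients have sum zero, $F''$ is a finite linear combination of differences $\chi\circ\gamma-\chi$, with $\gamma\in\mathbb Z^r$.

Take $\mathcal F$ to be the cube $\{0,\dots,J-1\}^r$. Only $O(J^{r-1})$ points lie in the symmetric difference of $\mathcal F$ and $\mathcal F+\gamma$. Hence the average of the translates of $F''$ by $\mathcal F$ has norm $O(1/J)$. Since $\Theta\circ U^j=\tau^j\circ\Theta$, this is also the norm of $A$ applied to $F''(t,\Theta(\xi))$. For large $J$ it is less than $\eta/6$, and then $\|AF\|_1<\eta/2$. **QED**

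## 3. Ergodicity on Every Energy Surface

We now pass to limits of straight Hamiltonians.

Suppose that $H\in\mathcal C$ has no critical points. For $E\in\mathbb K$, the *energy surface* $\{z\in\mathbb K^{2n}:H(z)=E\}$ carries the *Liouville measure* $\mu^H_E$. Near a point where $\partial H/\partial z_j\ne0$, the surface is a graph over the other $2n-1$ coordinates, and $\mu_E^H$ is Lebesgue measure in those coordinates multiplied by $|\partial H/\partial z_j|^{-\dim_{\mathbb R}\mathbb K}$. These measures form the unique family, continuous in $E$, such that
$$
\int_{\mathbb K^{2n}} u=\int_{\mathbb K}\Bigl(\int u\,d\mu^H_E\Bigr)dE\qquad\text{for all }u\in C_c(\mathbb K^{2n}).
$$
By uniqueness, $\mu_E^H$ is preserved by $\varphi_H^s$ for $s\in\mathbb K$, and each $G\in\mathcal G$ carries $\mu_E^{H\circ G}$ to $\mu_E^H$. The flow is *ergodic* on the surface if every measurable set which is invariant modulo null sets under each $\varphi_H^s$, $s\in\mathbb K$, is null or has null complement.

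Let $\mathcal S$ be the set of those $H$ in the closure of the straight Hamiltonians in $\mathcal C$ such that $H(\mathbb R^{2n})=\mathbb R$ and $\varphi_H^s(z)\ne z$ for all $z\in\mathbb C^{2n}$ and all complex $s\ne0$. Such an $H$ has no critical points.

Within that closure, $\mathcal S$ is defined by the following open conditions, for $k=1,2,\dots$:

- $H$ takes values greater than $k$ and less than $-k$ on $\mathbb R^{2n}$;
- $\varphi_H^s(z)\ne z$ whenever $|z|\le k$ and $1/k\le|s|\le k$.

Straight Hamiltonians satisfy all of them. By Proposition 1.2, $\mathcal S$ is a nonempty Baire space in which the straight Hamiltonians are dense.

All energy surfaces of an $H\in\mathcal S$ are nonempty. For real $E$ this is part of the definition. If $H$ omitted a nonreal value on $\mathbb C^{2n}$, it would omit the conjugate value too, contrary to Picard's theorem.

**Theorem 3.1.** *For every $H$ in a dense $G_\delta$ subset of $\mathcal S$, the flow in real time is ergodic on every real energy surface, and the flow in complex time is ergodic on every complex energy surface.*

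The proof expresses ergodicity by countably many conditions. The next lemma will show that they are open, and Chapters 1 and 2 will show that they are dense.

**Lemma 3.2.** *Suppose that $H_k\to H$ in $\mathcal S$ and $E_k\to E$ in $\mathbb K$. Suppose that $u_k\to u$ uniformly, where these are continuous functions on $\mathbb K^{2n}$ with supports in one compact set. Then*
$$
\int u_k\,d\mu^{H_k}_{E_k}\to\int u\,d\mu^H_E .
$$

*Proof.* By a partition of unity we may work in a small box. If the closed box misses $\{H=E\}$, the integrals vanish for large $k$. Otherwise we may assume that the surface is a graph in the box. By the implicit function theorem the surfaces $\{H_k=E_k\}$ are then graphs converging uniformly to it. The densities $|\partial H_k/\partial z_j|^{-\dim_{\mathbb R}\mathbb K}$ also converge uniformly. **QED**

Fix $\mathbb K$, real-valued functions $f,g\in C_c(\mathbb K^{2n})$, and a positive integer $k$. For $H\in\mathcal S$ and $E\in\mathbb K$, the function
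$$
F_{H,E}=f\int g\,d\mu_E^H-g\int f\,d\mu_E^H
$$
has integral zero with respect to $\mu_E^H$. For a finite list $\sigma=(s_1,\dots,s_p)$ of times in $\mathbb K$, put
$$
\Delta(H,\sigma)=\max_{E\in\mathbb K,\ |E|\le k}\ \int\Bigl|\frac1p\sum_{l=1}^pF_{H,E}\circ\varphi_H^{s_l}\Bigr|\,d\mu_E^H .
$$
Let $\mathcal U(\mathbb K,f,g,k)$ be the set of $H\in\mathcal S$ such that $\Delta(H,\sigma)<1/k$ for some $\sigma$.

**Lemma 3.3.** *The set $\mathcal U(\mathbb K,f,g,k)$ is open and dense in $\mathcal S$.*

*Proof.* The support of $F_{H,E}\circ\varphi_H^s$ lies in $\varphi_H^{-s}(\operatorname{supp}f\cup\operatorname{supp}g)$. For fixed $s$, these sets stay in one compact set along any convergent sequence in $\mathcal S$. By Lemma 3.2, the integral defining $\Delta$ is jointly continuous in $(H,E)$. So $\Delta(\cdot,\sigma)$ is continuous, and the set is open.

For density it suffices to approximate a straight Hamiltonian $h\circ G$. Replacing $f$ and $g$ by $f\circ G^{-1}$ and $g\circ G^{-1}$, we may assume that $G=\mathrm{Id}$. Each energy surface of $h$ is then a copy of $Y$ with Lebesgue measure. The restrictions of the functions $F_{h,E}$ to their surfaces depend continuously on $E$ in $L^1(Y)$. For $|E|\le k$ they therefore form a compact set $\mathcal K$ of functions with integral zero. Let $\delta$, $\Theta$ and $\mathcal F$ be given by Proposition 2.3 with $\eta=1/k$.

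Extend $\Theta$ and $U$ to $\mathbb C^{2n}$ by letting them fix $t$ and $h$. Let $S_R$ have pitch $\delta$, and set
$$
H_R=S_R\circ\Theta .
$$
By Propositions 1.2 and 1.6, each $H_R$ is straight, $H_R\to h\circ\Theta=h$ as $R\to\infty$, and
$$
\varphi_{H_R}^{\,s+2\pi\iota Rj}=\varphi_{H_R}^s\circ U^j\qquad(s\in\mathbb K,\ j\in\mathbb Z).
$$
Let $\sigma_R$ be the list of times $s+2\pi\iota Rj\in\mathbb K$, for $(s,j)\in\mathcal F$. The corresponding average is
$$
\frac1{\#\mathcal F}\sum_{(s,j)\in\mathcal F}F_{H_R,E}\circ\varphi_{H_R}^s\circ U^j .
$$
Neither $\mathcal F$ nor $U$ depends on $R$. So for large $R$ these averages have supports in one compact set. As $R\to\infty$ they converge to
$$
\frac1{\#\mathcal F}\sum_{(s,j)\in\mathcal F}F_{h,E}\circ T^s\circ U^j ,
$$
uniformly on $\mathbb K^{2n}$ and for $|E|\le k$. On $\{h=E\}$ the limit is the function $AF_{h,E}$ of (2.1). By Lemma 3.2 and the compactness of $\{|E|\le k\}$,
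$$
\lim_{R\to\infty}\Delta(H_R,\sigma_R)=\max_{F\in\mathcal K}\|AF\|_1<1/k .
$$
Hence $H_R\in\mathcal U(\mathbb K,f,g,k)$ for all large $R$. **QED**

*Proof of Theorem 3.1.* For each $\mathbb K$, choose a countable family $\mathcal D_{\mathbb K}\subset C_c(\mathbb K^{2n})$ such that every function in $C_c(\mathbb K^{2n})$ is a uniform limit of members of the family with supports in one compact set. By Lemma 3.3, the intersection of all the sets $\mathcal U(\mathbb K,f,g,k)$ with $f,g\in\mathcal D_{\mathbb K}$ is a dense $G_\delta$. Let $H$ belong to it.

Fix $\mathbb K$ and $E\in\mathbb K$, write $\mu=\mu_E^H$, and let $Z$ be an invariant set. Then $\int_ZF_{H,E}\circ\varphi_H^s\,d\mu$ does not depend on $s\in\mathbb K$. Averaging over a suitable list of times gives
$$
\Bigl|\int_ZF_{H,E}\,d\mu\Bigr|<\frac1k\qquad\text{for every }k\ge|E| .
$$
Therefore
$$
\int_Zf\,d\mu\int g\,d\mu=\int_Zg\,d\mu\int f\,d\mu
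$$
for all $f,g\in\mathcal D_{\mathbb K}$, and hence for all $f,g\in C_c(\mathbb K^{2n})$. The surface is nonempty, so we can fix $g$ with $\int g\,d\mu=1$. It follows that $\mathbf 1_Z\,\mu$ is a constant multiple of $\mu$. The constant must be $0$ or $1$. **QED**

**Corollary 3.4.** *For every $n\ge2$ there is an entire function $H$ on $\mathbb C^{2n}$, real on $\mathbb R^{2n}$, such that:*

1. *Every solution of Hamilton's equations is an entire function of time.*
2. *On each real or complex energy surface, almost every orbit is dense.*
3. *Every continuous first integral on $\mathbb R^{2n}$ is a function of $H$.*
4. *Every meromorphic first integral $F$ on $\mathbb C^{2n}$ satisfies $dF\wedge dH=0$.*

*Proof.* Take $H$ as in Theorem 3.1. Part (1) holds because $H\in\mathcal C$.

The union of the orbits through a nonempty open subset of an energy surface is invariant and has positive measure, so its complement is null. Applying this to a countable basis gives (2). A continuous first integral is constant on the closure of an orbit, so (3) follows.

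For (4), let $V$ be an open set on which $F$ is holomorphic. A dense orbit in a complex energy surface $\Sigma$ meets $V$ in a dense subset of $\Sigma\cap V$, and $F$ is constant on that subset. So $F$ is constant on each $\Sigma\cap V$. Thus $dF\wedge dH$ vanishes on $V$, and hence identically. **QED**

*Remarks.* (1) The condition $n\ge2$ is sharp, since a Hamiltonian with one degree of freedom is integrable.

(2) Letting $c\to0$ in Proposition 1.4 shows that these ergodic Hamiltonians accumulate on every complete $Q(t,h)$. For example, they approximate the oscillator $(t^2+h^2)/2$ and its flow on compact sets.

## 4. Dense Orbits without Periodic Points

A generic automorphism of $\mathbb C^2$ with Jacobian one has a dense orbit, but it also has a dense set of periodic points [ArL]. This chapter shows that the first can occur in the complete absence of the second.

Let $\operatorname{Aut}_1(\mathbb C^2)$ be the group of holomorphic automorphisms with Jacobian one, that is, the symplectic ones. It is completely metrizable in the topology of locally uniform convergence of the mappings and their inverses. Let
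$$
T(z,w)=(z+1,w),
$$
and let $\mathcal T$ be the closure of the conjugacy class of $T$ in this group.

**Theorem 4.1.** *Every $f$ in a dense $G_\delta$ subset of $\mathcal T$ has the following properties:*

1. *No forward orbit is bounded. In particular, $f$ has no periodic points.*
2. *The points with dense forward orbit form a dense $G_\delta$ subset of $\mathbb C^2$.*

There is no room in $\mathbb C^2$ for a screw Hamiltonian. Instead, a large bidisc will be stretched into a thin tube which meets one of its distant translates at prescribed points. We use the following theorem of Andersén and Lempert ([A], [AL]; see also [FR]).

*If $B\subset\mathbb C^2$ is an open bidisc and $\Phi$ is a biholomorphism with Jacobian one from $B$ onto a Runge domain, then $\Phi$ is a locally uniform limit on $B$ of elements of $\operatorname{Aut}_1(\mathbb C^2)$.*

Call an open set *polynomially convex* if it contains the polynomial hull of each of its compact subsets. By the Oka–Weil theorem, such a set $V$ is Runge. For the same reason, if $g$ is holomorphic on $V$, then $\{|g|<c\}$ is again polynomially convex.

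**Lemma 4.2.** *Let $B$ be an open bidisc, and let $p=(z_p,w_p)$ and $q=(z_q,w_q)$ be points of $B$ with $z_q-z_p\notin\mathbb Z$. There are a positive integer $N$ and an entire mapping $\Phi:\mathbb C^2\to\mathbb C^2$ with Jacobian one such that:*

1. *$\Phi\circ T=T\circ\Phi$;*
2. *$\Phi(q)=T^N(\Phi(p))$;*
3. *$\Phi$ is injective on $B$, and $\Phi(B)$ is Runge.*

*Proof.* Put $u(z)=e^{2\pi iz}$ and $M=2\pi i/(u(z_q)-u(z_p))$. Let $b(z)=Ce^{Mu(z)}$, with $C>0$. The derivative $b'$ has no zeros, so we can fix $C$ so large that $|w/b'(z)|<1/20$ on $B$. For $\Lambda\in\mathbb C$ define
$$
\Phi(z,w)=\Bigl(z+\Lambda u(z)-\frac{w}{b'(z)},\ \ b(z)\Bigr).
$$
This mapping has Jacobian one, and it commutes with $T$ because $u$ and $b$ have period one.

By the choice of $M$, we have $b(z_p)=b(z_q)$. The difference between the first coordinates of $\Phi(q)$ and $\Phi(p)$ is a nonconstant affine function of $\Lambda$. So for each $N$ exactly one $\Lambda$ gives (2), and $|\Lambda|\to\infty$ with $N$. Take $N$ so large that
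$$
\Bigl|\frac M\Lambda\Bigl(z-\frac w{b'(z)}\Bigr)\Bigr|<\frac1{10}\qquad\text{on }B. \tag{4.1}
$$

We prove (3) by writing down the inverse. Let $(Z,W)$ be coordinates in the target, and let $\operatorname{Log}$ be the principal logarithm. Define successively
$$
V_1=\bigl\{\,|C^{-1}We^{-MZ/\Lambda}-1|<\tfrac12\,\bigr\},\qquad
\zeta=-\frac\Lambda M\operatorname{Log}\bigl(C^{-1}We^{-MZ/\Lambda}\bigr),\qquad
v=\frac{Z-\zeta}\Lambda,
$$
$$
V_2=\bigl\{\,(Z,W)\in V_1:\ |ve^{-2\pi i\zeta}-1|<\tfrac12\,\bigr\},\qquad
\eta=\frac1{2\pi i}\operatorname{Log}\bigl(ve^{-2\pi i\zeta}\bigr).
$$
Both $V_1$ and $V_2$ are polynomially convex. On $V_2$ put
$$
\Psi=\bigl(\zeta+\eta,\ \eta\,b'(\zeta+\eta)\bigr).
$$
Since $u(\zeta+\eta)=v$, we get $\Phi\circ\Psi=(\zeta+\Lambda v,\ Ce^{Mv})=(Z,W)$ on $V_2$.

Conversely, let $(Z,W)=\Phi(z,w)$ with $(z,w)\in B$. Then
$$
C^{-1}We^{-MZ/\Lambda}=\exp\Bigl(-\frac M\Lambda\Bigl(z-\frac w{b'(z)}\Bigr)\Bigr).
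$$
By (4.1), the point lies in $V_1$, with $\zeta=z-w/b'(z)$ and $v=u(z)$. So $ve^{-2\pi i\zeta}=e^{2\pi iw/b'(z)}$. As $e^{\pi/10}-1<1/2$, the point lies in $V_2$, with $\eta=w/b'(z)$. Hence $\Psi\circ\Phi=\mathrm{Id}$ on $B$.

Thus $\Phi$ is injective on $B$, and $\Phi(B)=\Psi^{-1}(B)$ is polynomially convex. **QED**

*Proof of Theorem 4.1.* For each $k$, consider the set of $f\in\mathcal T$ for which there is an $r$ such that no orbit segment of length $r$ lies in the closed ball of radius $k$. This set is open, and it contains every conjugate of $T$. The intersection over all $k$ is a dense $G_\delta$ on which (1) holds.

For nonempty open sets $O_1,O_2\subset\mathbb C^2$, consider the set of $f\in\mathcal T$ such that $f^N(O_1)$ meets $O_2$ for some $N>0$. It is open. To prove that it is dense, it suffices to approximate each conjugate of $T$. After moving $O_1$ and $O_2$ by the conjugacy, it suffices to approximate $T$ itself.

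Choose $p\in O_1$ and $q\in O_2$ with $z_q-z_p\notin\mathbb Z$. Given a compact set $K$, choose an open bidisc $B$ containing $p$, $q$, $K$, $T(K)$ and $T^{-1}(K)$. Let $\Phi$ and $N$ be given by Lemma 4.2, and choose $\Phi_j\in\operatorname{Aut}_1(\mathbb C^2)$ converging to $\Phi$ locally uniformly on $B$. Then $\Phi_j^{-1}\to(\Phi|_B)^{-1}$ locally uniformly on $\Phi(B)$. Put
$$
f_j=\Phi_j^{-1}\circ T\circ\Phi_j .
$$
Since $T^{\pm1}(\Phi(K))=\Phi(T^{\pm1}(K))\subset\Phi(B)$, we have $f_j^{\pm1}\to T^{\pm1}$ uniformly on $K$. Also $T^N(\Phi_j(p))\to\Phi(q)$, so
$$
f_j^N(p)=\Phi_j^{-1}\bigl(T^N(\Phi_j(p))\bigr)\to q .
$$
Thus $f_j^N(O_1)$ meets $O_2$ for large $j$, which proves density.

Now let $O_1$ and $O_2$ range over a countable basis, and take $f$ in all of the resulting sets. Each $\bigcup_{N>0}f^{-N}(O_2)$ is open and dense in $\mathbb C^2$. The intersection of these sets is the set of points with dense forward orbit, and (2) follows. **QED**

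**Corollary 4.3.** *For $f$ as in Theorem 4.1, every point of $\mathbb C^2$ is Lyapunov unstable.*

*Proof.* Suppose that $p$ is stable. Then the mappings $f^j-f^j(p)$, for $j\ge0$, are uniformly bounded on a ball about $p$. That ball contains a point $q$ with dense forward orbit, and the Cauchy estimates bound the matrices $Df^j(q)$. They have determinant one, so their inverses are bounded too. Hence
$$
Df(f^j(q))=Df^{j+1}(q)\,Df^j(q)^{-1}
$$
is bounded. By density $Df$ is bounded on $\mathbb C^2$, so $f$ is affine. But a left eigenvector of the linear part semiconjugates an affine mapping of $\mathbb C^2$ to an affine mapping of $\mathbb C$, and the latter has no dense orbit. **QED**

## List of References

[ARS] Ablowitz, M., Ramani, A., and Segur, H., *A connection between nonlinear evolution equations and ordinary differential equations of P-type. I*, J. Math. Phys. **21** (1980), pp. 715–721.

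[A] Andersén, E., *Volume-preserving automorphisms of $\mathbb C^n$*, Complex Variables Theory Appl. **14** (1990), pp. 223–235.

[AL] Andersén, E., and Lempert, L., *On the group of holomorphic automorphisms of $\mathbb C^n$*, Invent. Math. **110** (1992), pp. 371–388.

[AK] Anosov, D., and Katok, A., *New examples in smooth ergodic theory. Ergodic diffeomorphisms*, Trudy Moskov. Mat. Obšč. **23** (1970), pp. 3–36.

[ArL] Arosio, L., and Lárusson, F., *Chaotic holomorphic automorphisms of Stein manifolds with the volume density property*, J. Geom. Anal. **29** (2019), pp. 1744–1762.

[B] Berger, P., *Analytic pseudo-rotations*, Ann. of Math. **199** (2024), pp. 445–482.

[FH] Fathi, A., and Herman, M., *Existence de difféomorphismes minimaux*, Astérisque **49** (1977), pp. 37–59.

[FG] Fornæss, J. E., and Grellier, S., *Exploding orbits of Hamiltonian and contact structures*, in *Complex Analysis and Geometry*, Progr. Math. **188**, Birkhäuser, 2000.

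[FS] Fornæss, J. E., and Sibony, N., *Holomorphic symplectomorphisms in $\mathbb C^{2p}$*, Duke Math. J. **82** (1996), pp. 309–317.

[FR] Forstnerič, F., and Rosay, J.-P., *Approximation of biholomorphic mappings by automorphisms of $\mathbb C^n$*, Invent. Math. **112** (1993), pp. 323–349; erratum, **118** (1994), pp. 573–574.

[H] Hénon, J. X. de (collective name), *Hénon maps: a list of open problems*, arXiv:2312.03907.

[Ka] Katok, A., *Ergodic perturbations of degenerate integrable Hamiltonian systems*, Math. USSR Izv. **7** (1973), pp. 535–571.

[Kow] Kowalevski, S., *Sur le problème de la rotation d'un corps solide autour d'un point fixe*, Acta Math. **12** (1889), pp. 177–232.

[Koz] Kozlov, V., *Symmetries, Topology and Resonances in Hamiltonian Mechanics*, Springer, Berlin, 1996.

[OU] Oxtoby, J., and Ulam, S., *Measure-preserving homeomorphisms and metrical transitivity*, Ann. of Math. **42** (1941), pp. 874–920.

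[RGB] Ramani, A., Grammaticos, B., and Bountis, T., *The Painlevé property and singularity analysis of integrable and non-integrable systems*, Phys. Rep. **180** (1989), pp. 159–245.

[RR] Rosay, J.-P., and Rudin, W., *Holomorphic maps from $\mathbb C^n$ to $\mathbb C^n$*, Trans. Amer. Math. Soc. **310** (1988), pp. 47–86.

[Ze] Zehnder, E., *Remarks on periodic solutions on hypersurfaces*, in *Periodic Solutions of Hamiltonian Systems and Related Topics*, Reidel, Dordrecht, 1987, pp. 267–279.

[Zi] Ziglin, S., *Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I*, Funct. Anal. Appl. **16** (1982), pp. 181–189.
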